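\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\DeclareMathOperator{\Capa}{Cap}

\begin{document}

\title[Riesz capacities below the Newtonian exponent]{Sharp comparison of Riesz capacities below the Newtonian exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in all large dimensions $n$ the ball maximizes the ratio of Riesz $q$-capacity to Riesz $p$-capacity whenever $-2\leq p<q\leq n/4$, and that it fails to do so for $p<-2<q<n-3$. In this range the first result proves a conjecture of Clark and Laugesen, and together the two locate the symmetry breaking threshold. We also identify the minimizers of the corresponding attractive--repulsive energies, which are not convex.
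\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns the dependence of Riesz energies and capacities on the exponent of the kernel. For a compactly supported probability measure $\mu$ on $\R^n$ and $p<n$ let
$$
I_p[\mu] := \iint |x-y|^{-p}\,d\mu(x)\,d\mu(y)
\qquad\text{and}\qquad
\mathcal C_p[\mu] := I_p[\mu]^{-1/p} \,,
$$
with the convention $\mathcal C_0[\mu]:=\exp\iint\log|x-y|\,d\mu\,d\mu$. The Riesz capacity $\Capa_p(K)$ of a compact set $K$ is the maximum of $\mathcal C_p[\mu]$ over all probability measures on $K$. We write $B$ for the closed unit ball and $\sigma$ for the uniform probability measure on $\Sph^{n-1}$. Then $\Capa_p(B)=\mathcal C_p[\sigma]$ for $-2\leq p\leq n-2$, and $\Capa_p(B)=2^{1+1/p}$ for $p\leq -2$; see \cite[Appendix A]{ClLa1}.

P\'olya and Szeg\H{o} \cite{PoSz} conjectured in 1945 that among planar sets of given logarithmic capacity the disk has the largest Newtonian capacity. Clark and Laugesen \cite{ClLa2} placed this question in the family of inequalities
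\begin{equation}\label{eq:cap}
\frac{\Capa_q(K)}{\Capa_q(B)} \leq \frac{\Capa_p(K)}{\Capa_p(B)}
\qquad\text{for all compact}\ K\subset\R^n \,,
\end{equation}
and conjectured that \eqref{eq:cap} holds whenever $0\leq p<q<n$. The case $(p,q)=(n-2,n-1)$, which contains the original problem, was recently proved by Deng \cite{De}. The limiting case $q\to n$, $p\geq n-2$ is a theorem of Watanabe \cite{Wa}. In these results both exponents are at least the Newtonian one, $n-2$, so that potentials obey a maximum principle.

For negative $p$, inequality \eqref{eq:cap} can fail. Burchard, Choksi and Hess-Childs \cite{BuChHe} found this in high dimensions for $p=-\infty$, where the capacity becomes the diameter. A region of failure in the plane is exhibited in \cite{ClLa2}, and negative exponents are investigated further by Fan \cite{Fa}.

This leaves two questions. (a) Is \eqref{eq:cap} true below the Newtonian exponent? We know of no earlier result for any pair $0\leq p<q<n-2$. (b) Given $q$, at which value of $p$ does the ball cease to be optimal?

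We answer both questions for $-2<q\leq n/4$ in all sufficiently large dimensions. The comparison turns out to hold for every single measure.

\begin{theorem}\label{main1}
There is an absolute constant $n_0$ with the following property. If $n\geq n_0$ and $-2\leq p<q\leq \frac n4$, then every compactly supported probability measure $\mu$ on $\R^n$ satisfies
\begin{equation}\label{eq:main}
\frac{\mathcal C_q[\mu]}{\mathcal C_q[\sigma]} \leq \frac{\mathcal C_p[\mu]}{\mathcal C_p[\sigma]} \,.
\end{equation}
When $\mathcal C_q[\mu]>0$, equality holds if and only if $\mu$ is the uniform measure on a sphere. Consequently, \eqref{eq:cap} holds. When $\Capa_q(K)>0$, there is equality in \eqref{eq:cap} if and only if $K$ contains a sphere with the same $p$-capacity as $K$.
\end{theorem}

By a sphere we always mean one of dimension $n-1$, with arbitrary center and radius.

\begin{theorem}\label{main2}
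Let $n\geq 2$ and $p<-2<q<n-3$. Then there are smooth convex bodies $K$ of constant width $2$, arbitrarily close to $B$, with
$$
\Capa_p(K)=\Capa_p(B) \qquad\text{and}\qquad \Capa_q(K)>\Capa_q(B) \,.
$$
\end{theorem}

Thus, for $n\geq n_0$ and $-2<q\leq n/4$, inequality \eqref{eq:cap} with $p<q$ is true precisely when $p\geq-2$. Theorem \ref{main2} also shows that for $-2<q<n-3$ the ball is not even a local maximizer of $\Capa_q$ at fixed diameter.

Theorem \ref{main1} determines the ground states of the attractive--repulsive energies
$$
\mathcal E_{\alpha,\beta}[\mu] := \iint \left( \frac{|x-y|^\alpha}{\alpha} - \frac{|x-y|^\beta}{\beta}\right) d\mu(x)\,d\mu(y) \,,
$$
where $|x|^0/0$ stands for $\log|x|$.

\begin{corollary}\label{ground}
Let $n\geq n_0$ and $-\frac n4\leq\beta<\alpha\leq 2$. The minimizers of $\mathcal E_{\alpha,\beta}$ among all probability measures are exactly the uniform measures on spheres of radius $(I_{-\beta}[\sigma]/I_{-\alpha}[\sigma])^{1/(\alpha-\beta)}$.
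\end{corollary}

Our argument has a parallel in the treatment of reverse Sobolev inequalities by Frank, K\"onig and Tang \cite{FrKoTa}. They study a conformally invariant form of order $2s>n$ whose inverse has the kernel $|x-y|^{2s-n}$. The form is indefinite, but for $s<\frac n2+2$ it turns into a nonnegative Fourier integral on functions that vanish, together with their gradient if necessary, at one point \cite[Subsection 2.3]{FrKoTa}. Combined with the action of the conformal group, this controls their minimization problem. We use an analogous, classical positivity property on the dual side, where the vanishing conditions say that a signed measure has zero mass and zero first moments.

To prove Theorem \ref{main1}, we minimize the derivative with respect to $q$ of the logarithm of $\mathcal C_q[\sigma]/\mathcal C_q[\mu]$. We deform a minimizer by conformal maps and add up the second variations in all directions, a device that we take from Frank and Lieb \cite{FrLi} and that goes back to Hersch \cite{He}. The result is an inequality for the energy with exponent $q-2$. For $q<2$ it provides exactly the term that is needed to make an indefinite form positive under the vanishing conditions. The relevant order is $s=\frac n2+1-\frac q2$, so the restriction $s<\frac n2+2$ of \cite{FrKoTa} corresponds to $q>-2$. For $q>2$ we use in addition the theorem at the exponent $q-2$, and this gives an induction on $q$. Theorem \ref{main2}, like the instability result in \cite{FrKoTa}, is proved by perturbing with a suitable spherical harmonic.

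\medskip

\emph{Background and open problems.} Most of what is known about the minimizers of $\mathcal E_{\alpha,\beta}$ with $\beta\leq 2$ rests on the observation of Lopes \cite{Lo} that the energy is convex on centered measures if $2\leq\alpha\leq4$. In that range, spheres were shown to be minimizers by Davies, Lim and McCann \cite{DaLiMc} and by Frank and Matzke \cite{FrMa}. The latter paper contains the case $p=-2$ of \eqref{eq:main}, and we borrow from it the use of convexity in $|x|^2$ of the potential of $\sigma$. Shu \cite{Sh} extended uniqueness of minimizers to $\alpha$ slightly below $2$. Corollary \ref{ground} goes well beyond this perturbative regime and allows the attraction to be singular.

\medskip

We do not prove the conjecture of Clark and Laugesen in full. Our argument says nothing about $q>n/4$ or about $n<n_0$, and we have not computed $n_0$. The fraction $\frac14$ is a limitation of the method. However, \eqref{eq:main} cannot hold all the way up to $q=n-2$. By the radial instability found in \cite{BaCaLaRa}, it fails for $p$ close to $q$ once $q>n-3-\sqrt{n-1}$. It would be interesting to know whether this is the exact threshold. Beyond it, a proof of \eqref{eq:cap} has to use that $\mu$ is an equilibrium measure.


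\section{Preliminaries}

In this section and the next we put $d:=n-1$ and assume that $n$ is sufficiently large. The letter $C$ and the symbol $O(\cdot)$ refer to absolute constants. It is convenient to work with half the exponent. A beta integral gives, for $t<d/2$,
\begin{equation}\label{eq:V}
V_{2t}:=I_{2t}[\sigma]=4^{-t}\,\frac{\Gamma(d)\,\Gamma(\frac d2-t)}{\Gamma(\frac d2)\,\Gamma(d-t)} \,,
\qquad\text{so that}\qquad
\frac{V_{2t-2}}{V_{2t}}=\frac{2(d-2t)}{d-t} \,.
\end{equation}
We consider the following quadratic forms on signed measures:
$$
J_t[\mu]:=\frac{I_{2t}[\mu]}{V_{2t}} \,,
\qquad
X_t[\mu]:=\frac1{V_{2t}}\iint \frac{|x|^2+|y|^2}{2\,|x-y|^{2t}}\,d\mu(x)\,d\mu(y) \,.
$$
If $\mu$ is a probability measure with barycenter at the origin, then $J_0[\mu]=1$ and $J_{-1}[\mu]=\int|x|^2\,d\mu$.

We call $\mu$ \emph{$a$-admissible} if it has compact support and $|x-y|^{-2a}\log|x-y|$ is integrable with respect to $|\mu|\otimes|\mu|$. A dot denotes differentiation with respect to $t$, taken from the left at $t=a$. Finally, $\psi=\Gamma'/\Gamma$.

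\subsection{Positivity under vanishing moments}

Formula \eqref{eq:fourier} below is classical. It is the dual counterpart of the identity behind \cite[Subsection 2.3]{FrKoTa}. What we need is that it represents all our forms by means of a single positive measure.

\begin{lemma}\label{positivity}
Let $-1<a\leq \frac n8$ with $a\neq0,1$. There are numbers $\omega\geq e^{-\psi(a+1)}$ and $\epsilon=O(\frac1n)$ with the following property. If $\tau\neq0$ is an $a$-admissible signed measure with
$$
\int d\tau=0 \qquad\text{and}\qquad \int x\,d\tau=0 \,,
$$
then $J_0[\tau]=J_{-1}[\tau]=0$, and there are a positive measure $\lambda\neq 0$ and a real function $\eta$ such that
\begin{align*}
J_a[\tau] & = a\int d\lambda \,, \qquad \dot J_a[\tau] = \int(1+a\eta)\,d\lambda \,, \qquad J_{a-1}[\tau] = a(a-1)\,\omega\int e^{-\eta}\,d\lambda \,, \\
\dot J_{a-1}[\tau] & = \omega\int\big(2a-1+a(a-1)(\eta+\epsilon)\big)\,e^{-\eta}\,d\lambda \,, \\
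a^{-1}X_a[\tau] & \geq (a-1)\,\frac{d-2a}{n-2a}\,\omega\int e^{-\eta}\,d\lambda \,.
\end{align*}
All integrals converge absolutely.
\end{lemma}

\begin{proof}
\emph{Step 1.} The moment conditions give $J_0[\tau]=J_{-1}[\tau]=0$. They also imply that $\widehat\tau(\xi):=\int e^{-i\xi\cdot x}d\tau$ is $O(|\xi|^2)$ at the origin, with a constant depending on $\tau$. We have
$$
|z|^{-2t}=\frac1{\Gamma(t)}\int_0^\infty\big(e^{-r|z|^2}-T\big)\,r^{t-1}\,dr \,,
$$
where $T=0$ for $t>0$, $T=1$ for $-1<t<0$, and $T=1-r|z|^2$ for $-2<t<-1$. With $z=x-y$, the term $T$ integrates to zero against $\tau\otimes\tau$. Writing the Gaussian as a Fourier integral, we obtain
\begin{equation}\label{eq:fourier}
I_{2t}[\tau]=\frac{\Gamma(\frac n2-t)}{4^t\pi^{n/2}\,\Gamma(t)}\int|\xi|^{2t-n}|\widehat\tau|^2\,d\xi
\qquad\text{for}\ -2<t\leq a \,.
\end{equation}
For $t>-1$ only the condition $\int d\tau=0$ is used. Let
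$$
\gamma(t):=\frac{\Gamma(\frac n2-t)}{4^t\pi^{n/2}\,\Gamma(t+1)\,V_{2t}}>0 \,,
\qquad
\varrho(t):=\frac{(n-2t)(d-t)}{d-2t} \,.
$$
By \eqref{eq:V} and \eqref{eq:fourier}, for $-1<t\leq a$,
$$
J_t[\tau]=t\gamma(t)\int|\xi|^{2t-n}|\widehat\tau|^2 d\xi \,,
\qquad
J_{t-1}[\tau]=t(t-1)\gamma(t)\varrho(t)\int|\xi|^{2t-2-n}|\widehat\tau|^2 d\xi \,.
$$
Both identities can be differentiated from the left at $t=a$, by dominated convergence for $|\xi|\leq1$ and monotone convergence for $|\xi|>1$. This gives the four equalities in the lemma with
$$
d\lambda=\gamma|\xi|^{2a-n}|\widehat\tau|^2d\xi \,,\qquad
\eta=\log|\xi|^2+\dot\gamma/\gamma \,,\qquad
\omega=\varrho\,e^{\dot\gamma/\gamma} \,,\qquad
\epsilon=\dot\varrho/\varrho \,,
$$
where $\gamma$, $\varrho$ and their derivatives are evaluated at $a$. In terms of the function $\chi(x):=\log x-\psi(x)=\frac1{2x}+O(x^{-2})$ we have
$$
\log\omega+\psi(a+1)=\chi(d-a)+\chi(\tfrac n2-a)-\chi(\tfrac d2-a)=\frac1{2(d-a)}+O(n^{-2})>0 \,.
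$$

\medskip

\emph{Step 2.} Since $\frac12(|x|^2+|y|^2)=\frac12|x-y|^2+x\cdot y$, we have
$$
V_{2a}X_a[\tau]=\tfrac12I_{2a-2}[\tau]+\sum_jI_{2a}[x_j\tau] \,.
$$
Each $x_j\tau$ has zero mass, so \eqref{eq:fourier} applies to it and yields
$$
a^{-1}X_a[\tau]=\gamma(a)\int\left((a-1)(n-2a)\frac{|\widehat\tau|^2}{|\xi|^2}+|\nabla\widehat\tau|^2\right)|\xi|^{2a-n}\,d\xi \,.
$$
We now use Hardy's inequality
$$
\int|\xi|^{2a-n}|\nabla\widehat\tau|^2\,d\xi\geq(a-1)^2\int|\xi|^{2a-2-n}|\widehat\tau|^2\,d\xi \,.
$$
It follows by expanding the square of $\partial_{|\xi|}\widehat\tau+(a-1)\widehat\tau/|\xi|$. The boundary terms vanish along suitable sequences because the integral on the right is finite. As $(a-1)(n-2a)+(a-1)^2=(a-1)(d-a)$, the last assertion follows.
\end{proof}

\subsection{The potential of the sphere}

We put
$$
u_t(x):=\frac1{V_{2t}}\int|x-\theta|^{-2t}\,d\sigma(\theta) \,,
\qquad
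\Omega:=\frac{1+|x|^2}2 \,,
\qquad
h:=\frac{1-|x|^2}{1+|x|^2} \,,
$$
and note that $u_0=1$ and $u_{-1}=\Omega$. The function $h=\Omega^{-1}-1\in(-1,1]$ is the height of the stereographic image of $x$. Since $|x-\theta|^2=2\Omega(1-x\cdot\theta/\Omega)$ and $|x|^2/\Omega^2=1-h^2$, the binomial series gives
\begin{equation}\label{eq:w}
u_t=\Omega^{-t}w_t \,,\qquad w_t=\frac{F_t(1-h^2)}{F_t(1)} \,,\qquad
F_t(z)=\sum_{k\geq0}\frac{(t)_{2k}}{4^k\,k!\,(\frac n2)_k}\,z^k \,.
\end{equation}
Thus $F_t(z)={}_2F_1(\frac t2,\frac{t+1}2;\frac n2;z)$. For the values of $t$ below it is of class $C^2$ on $[0,1]$.

\begin{lemma}\label{potential}
The following inequalities hold on all of $\R^n$.
\begin{enumerate}
\item[(a)] If $-2\leq t\leq100$, then $|w_t-1|+|\dot w_t|+|\ddot w_t|\leq Ch^2/n$.
\item[(b)] If $0<t\leq\frac n8$, then $u_t\geq1-t(\Omega-1)$.
\item[(c)] If $100\leq t\leq\frac n8$, then $\Omega u_t+\dot u_t\geq u_t$.
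\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $n\geq1000$ and $k\geq1$ we have $(\frac n2)_k\geq\frac n{1000}(500)_k$. Hence, for complex $t$ with $|t|\leq101$ and $0\leq z\leq 1$,
$$
|F_t(z)-F_t(1)|\leq(1-z)\,\frac{1000}n\sum_{k\geq1}\frac{k\,(101)_{2k}}{4^k\,k!\,(500)_k}\leq \frac{C(1-z)}n \,.
$$
Taking $z=0$ shows that $F_t(1)=1+O(\frac1n)$. Therefore $|w_t-1|\leq Ch^2/n$ for these $t$, and Cauchy's estimates give the bounds on the derivatives.

\medskip

(b) The function $u_t$ is of class $C^4$, and $\Delta^2u_t\geq0$ because $2t<n-5$. Its derivative with respect to $|x|^2$ equals $\frac1{2n}$ times the mean of the subharmonic function $\Delta u_t$ over the centered ball of radius $|x|$. This mean is nondecreasing, so $u_t$ is a convex function of $|x|^2$, and hence of $\Omega$. By \eqref{eq:w}, its tangent line at $\Omega=1$ is $1-t(\Omega-1)$.

\medskip

(c) Let $f:=F_t'/F_t\geq0$, where the prime is the derivative in $z$. By \eqref{eq:w}, we have to show that
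\begin{equation}\label{eq:cgoal}
\int_{1-h^2}^1\dot f\,dz\leq\Omega-1-\log\Omega=h^2\int_0^1\frac{r\,dr}{(1+rh)^2} \,.
\end{equation}
The hypergeometric equation and its derivative in $t$ read
\begin{align*}
z(1-z)(f'+f^2)+\big(\tfrac n2-(t+\tfrac32)z\big)f & =\tfrac14t(t+1) \,, \\
z(1-z)(\dot f'+2f\dot f)+\big(\tfrac n2-(t+\tfrac32)z\big)\dot f & =\tfrac14(2t+1)+zf \,.
\end{align*}
At a maximum point of $f$ in $[0,1]$ we have $z(1-z)f'=0$. Since $n\geq8t$ and $t\geq100$, the first equation gives $f\leq\frac{t(t+1)}{12t-6}\leq0.085\,t$. We claim that
$$
\dot f\leq g(z):=\frac{0.503+0.085z}{4-1.015z} \,.
$$
Indeed, at a positive maximum of $\dot f-g$ we would have $\dot f>0$ and $z(1-z)\dot f'=z(1-z)g'\geq0$. The second equation would then give $\dot f\leq g$ there, a contradiction.

The function $g$ is increasing, with $g(\frac12)<0.16$ and $g(1)<0.2$. So the left side of \eqref{eq:cgoal} is always at most $0.2h^2$, and for $h\geq0.9$ it is at most $0.02+0.16h^2\leq0.19h^2$. The last integral in \eqref{eq:cgoal} is decreasing in $h$. It exceeds $0.2$ at $h=0.9$ and equals $\log2-\frac12>0.19$ at $h=1$. This proves \eqref{eq:cgoal}.
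\end{proof}


\section{Proof of Theorem \ref{main1}}

For a probability measure $\mu$ that is not a point mass, let
$$
\phi_\mu(t):=\frac{\log J_t[\mu]}t=-2\log\frac{\mathcal C_{2t}[\mu]}{\mathcal C_{2t}[\sigma]} \,.
$$
The theorem asserts that this function is increasing. We therefore study
$$
m(a):=\inf_\mu\dot\phi_\mu(a) \,,\qquad a\in(-1,\tfrac n8]\setminus\{0,1\} \,,
$$
where $\mu$ runs through the $a$-admissible probability measures other than point masses. The choice $\mu=\sigma$ shows that $m(a)\leq0$. The quantity $\dot\phi_\mu(a)$ is invariant under translations and dilations of $\mu$. We call a minimizer \emph{normalized} if its barycenter is the origin and $J_a[\mu]=1$. In that case
\begin{equation}\label{eq:normal}
\dot J_a[\mu]=a\,m(a) \,.
\end{equation}
Our goal is to show that $\sigma$ is the only normalized minimizer.

\subsection{Existence of a minimizer}

We use the following theorem of Ca\~nizo, Carrillo and Patacchini \cite{CaCaPa}. Let $W$ be a radial function on $\R^n$ that is bounded below, lower semicontinuous, locally integrable and strictly increasing in $|x|$ for large $|x|$. Assume that $\iint W(x-y)\,d\mu\,d\mu<\lim_{|x|\to\infty}W(x)$ for some probability measure $\mu$. Then this energy has a minimizer among all probability measures, and every minimizer has compact support.

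\begin{lemma}\label{existence}
The infimum $m(a)$ is attained, and $m$ is bounded below on $(1,\frac n8]$.
\end{lemma}

\begin{proof}
Let $W=k\log k-k+1\geq0$ with $k(x)=|x|^{-2a}$. Its limit at infinity is $1$ for $a>0$ and $+\infty$ for $a<0$. A dilation of $\mu$ multiplies $k$ by a constant. Optimizing this constant, we find that the smallest $W$-energy among the dilates of $\mu$ is
$$
1-\exp\Big(-a^2\,\dot\phi_\mu(a)-a^2\,\tfrac{d}{da}\big(a^{-1}\log V_{2a}\big)\Big)<1 \,.
$$
So the theorem just quoted applies. A minimizer of the $W$-energy has energy less than $1$. It is therefore $a$-admissible and not a point mass, and by the displayed formula it attains $m(a)$. Since $W\geq0$, the same formula gives $m(a)\geq-\frac{d}{da}(a^{-1}\log V_{2a})$.
\end{proof}

\subsection{Conformal variations}

We introduce the coefficients
$$
P:=\frac{d^2}{a^2}-2 \,,\qquad H:=\frac{(d-a)(d-2a)}a \,,\qquad G:=\frac{7d+1-8a}{2a} \,.
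$$
They satisfy $aH>0$, $aG>0$ and
\begin{equation}\label{eq:PHG}
aP-H=3d-4a \,,\qquad aG=3d-4a+\tfrac n2 \,.
\end{equation}

\begin{proposition}\label{variation}
If $\mu$ is a normalized minimizer for $m(a)$, then
\begin{equation}\label{eq:sv}
P\,(J_{-1}-J_{a-1})+H\dot J_{a-1}+G\,(X_a-J_{-1})\leq aH\,J_{a-1}\,m(a) \,,
\end{equation}
where all forms are evaluated at $\mu$.
\end{proposition}

\begin{proof}
We write $\langle f\rangle_t:=I_{2t}[\mu]^{-1}\iint f(x,y)|x-y|^{-2t}\,d\mu\,d\mu$ and $v:=\langle|x|^2\rangle_0=J_{-1}$. The variations below multiply the integrands by bounded functions that are smooth in the parameters. By admissibility they commute with the left derivative at $t=a$.

\medskip

\emph{Step 1.} Let $f$ be continuous and replace $\mu$ by $(1+\epsilon f)\mu$, rescaled to have mass one. To first order, $\phi_\mu(t)$ changes by $2\epsilon(\langle f(x)\rangle_t-\langle f(x)\rangle_0)/t$. Thus, by minimality,
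\begin{equation}\label{eq:el}
\frac{d}{dt}\Big|_{t=a}\ \frac{\langle f(x)\rangle_t-\langle f(x)\rangle_0}t=0 \,.
\end{equation}

\medskip

\emph{Step 2.} For small $b\in\R^n$ consider the conformal map
$$
\Phi_b(x):=\frac{x-|x|^2b}{N_b(x)} \,,\qquad N_b(x):=1-2b\cdot x+|b|^2|x|^2 \,.
$$
It satisfies $|\Phi_b(x)-\Phi_b(y)|^2=|x-y|^2/\Lambda_b$ with $\Lambda_b:=N_b(x)N_b(y)$. Let $\mu_b$ be the image of $N_b^{-d}\mu$ under $\Phi_b$, rescaled to have mass one. (The power is chosen so that uniform measures on spheres are mapped to measures of the same kind.) Then
\begin{equation}\label{eq:phib}
\phi_{\mu_b}(t)-\phi_\mu(t)=\frac{\log\langle\Lambda_b^{t-d}\rangle_t-\log\langle\Lambda_b^{-d}\rangle_0}t \,,
\end{equation}
and the $t$-derivative of this expression at $t=a$ is minimal at $b=0$.

At $b=0$ we have $\nabla_b\log N_b=-2x$ and $\Delta_b\log N_b=2(d-1)|x|^2$. Since $\langle x\rangle_0=0$, the $b$-gradient of \eqref{eq:phib} is $-4(t-d)\langle x\rangle_t/t$. Its $t$-derivative vanishes at $a$, and together with \eqref{eq:el} this gives $\langle x\rangle_a=0$. In particular, $|\langle x\rangle_t|^2$ vanishes at $t=a$ together with its derivative.

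\medskip

\emph{Step 3.} Using $|x+y|^2=2|x|^2+2|y|^2-|x-y|^2$, we compute at $b=0$
$$
\tfrac12\Delta_b\log\langle\Lambda_b^{t-d}\rangle_t=g(t)\langle|x|^2\rangle_t-8(t-d)^2|\langle x\rangle_t|^2-2(t-d)^2\langle|x-y|^2\rangle_t \,,
$$
where $g(t):=2(d-1)(t-d)+8(t-d)^2$. By \eqref{eq:V},
$$
2(t-d)^2\langle|x-y|^2\rangle_t=4(d-t)(d-2t)\,J_{t-1}/J_t \,.
$$
Hence, apart from the term containing $|\langle x\rangle_t|^2$, one half of the $b$-Laplacian of \eqref{eq:phib} equals
$$
g(t)\,\frac{\langle|x|^2\rangle_t-v}t+\Big(8t-14d-2+\frac{4d^2}t\Big)v-\frac{4(d-t)(d-2t)}t\,\frac{J_{t-1}}{J_t} \,.
$$
The derivative of this at $t=a$ is nonnegative. We evaluate it using \eqref{eq:el} with $f=|x|^2$, as well as $\dot g(a)=-4aG$, $J_a=1$ and $\langle|x|^2\rangle_a=X_a$. The result is
$$
-4G(X_a-v)-4Pv+4PJ_{a-1}-4H\big(\dot J_{a-1}-J_{a-1}\dot J_a\big)\geq0 \,.
$$
In view of \eqref{eq:normal}, this is \eqref{eq:sv}.
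\end{proof}

The induction hypothesis will enter through the following remark. If $a>1$ and $\dot\phi_\mu(a-1)\geq0$, then, since $x\log x\geq x-1$,
\begin{equation}\label{eq:ind}
\dot J_{a-1}[\mu]\geq\frac{J_{a-1}[\mu]\log J_{a-1}[\mu]}{a-1}\geq\frac{J_{a-1}[\mu]-1}{a-1} \,.
\end{equation}

\subsection{Bounded exponents}

\begin{proposition}\label{small}
Let $-1<a\leq100$ with $a\neq0,1$, and let $\mu$ be a normalized minimizer for $m(a)$. If $a>1$, assume that $\dot\phi_\mu(a-1)\geq0$. Then $\mu=\sigma$.
\end{proposition}

\begin{proof}
We write $J(t_0,t_1)$ and $J(t_0,t_1,t_2)$ for the divided differences of $t\mapsto J_t$, with the usual meaning for repeated arguments, and similarly for $u_t$. Let $\underline a:=\min\{a,1\}$ and $\overline a:=\max\{a,1\}$. With $\omega$ from Lemma \ref{positivity} we set
$$
\vartheta:=(1-\underline a)\,aH\geq0 \,,\qquad M:=\omega\,\big(d^2/\overline a+\vartheta\big)>0 \,,
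$$
and we consider the quadratic form
$$
\mathcal Q:=P\,(J_{-1}-J_{a-1})+HJ(\underline a-1,a-1)+G\,(X_a-J_{-1})-\tfrac n2J(0,a)+MJ(0,a,a) \,.
$$
At $\mu$ we have $J(0,a)=0$ and $J(0,a,a)=m(a)\leq0$. Therefore \eqref{eq:sv}, combined with \eqref{eq:ind} if $a>1$, gives $\mathcal Q[\mu]\leq0$.

Let $\tau:=\mu-\sigma$. Since $\mathcal Q[\sigma]=0$,
\begin{equation}\label{eq:split}
0\geq\mathcal Q[\mu]=\mathcal Q[\tau]+2\int\Psi\,d\mu \,,
\end{equation}
where $\Psi$ arises from $\mathcal Q$ by replacing $J_t$ with $u_t$ and $X_a$ with $\Omega u_a$. We will show that $\Psi\geq0$ and that $\mathcal Q[\tau]>0$ unless $\tau=0$. Together with \eqref{eq:split}, this proves the proposition.

\medskip

\emph{Step 1. The form is positive.} Assume that $\tau\neq0$. It has zero mass and zero first moments, so Lemma \ref{positivity} applies. We have $aG=O(n)$, $aH\epsilon=O(n)$ and
\begin{align*}
-Pa(a-1)+H(2a-1) & =d^2+O(n) \qquad\text{if}\ a<1 \,, \\
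-Pa(a-1)+Ha & =d^2/a+O(n) \qquad\text{if}\ a>1 \,.
\end{align*}
Moreover, $J(0,a)[\tau]=\int d\lambda$ and $J(0,a,a)[\tau]=\int\eta\,d\lambda$. Consequently, in both cases,
\begin{align*}
\mathcal Q[\tau] & \geq\int\Big(\omega e^{-\eta}\big(d^2/\overline a-Cn-\vartheta\eta\big)-\tfrac n2+M\eta\Big)\,d\lambda \\
& =\omega\int\Big(\frac{d^2}{\overline a}\,(e^{-\eta}+\eta)+\vartheta\,\eta\,(1-e^{-\eta})-Cne^{-\eta}-\frac n{2\omega}\Big)\,d\lambda \,.
\end{align*}
Now $e^{-\eta}+\eta\geq\frac12\max\{1,e^{-\eta}\}$, $\eta(1-e^{-\eta})\geq0$ and $\omega^{-1}\leq e^{\psi(101)}$. For large $n$ the integrand is therefore strictly positive, and $\mathcal Q[\tau]>0$.

\medskip

\emph{Step 2. The potential is nonnegative.} Using \eqref{eq:PHG} we can write
\begin{align}\label{eq:Psi}
\Psi & =\frac{aH}{\overline a}\,u(-1,\underline a-1,a-1)+M\,u(0,a,a) \notag \\
& \quad+(3d-4a)\big(\Omega\,u(0,a)-u(-1,a-1)\big)+\tfrac n2\,(\Omega-1)\,u(0,a) \,.
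\end{align}
Let $L:=\log\Omega\geq-\log2$. Then $h^2\leq C\min\{L^2,1\}$ and $|\Omega-1|\leq C\Omega\min\{|L|,1\}$. By Lemma \ref{potential}(a), for $-2\leq t\leq100$,
$$
|\dot u_t|\leq C|L|e^{-tL} \,,\qquad
\ddot u_t=e^{-tL}\big(L^2w_t-2L\dot w_t+\ddot w_t\big)\geq\tfrac12L^2e^{-tL} \,.
$$
In particular, $u(0,a,a)\geq0$. Moreover,
\begin{align*}
u(-1,a-1,a-1) & =\int_0^1r\,\ddot u_{ra-1}\,dr \qquad\text{if}\ a<1 \,, \\
u(-1,0,a-1) & \geq\frac1a\int_0^1r\,\ddot u_{r-1}\,dr \qquad\text{if}\ a>1 \,.
\end{align*}
In either case the first term in \eqref{eq:Psi} is at least $C^{-1}n^2\,\Xi$, where
$$
\Xi:=\Omega L^2\int_0^1re^{-raL}\,dr \,.
$$

The difference $\Omega\,u(0,a)-u(-1,a-1)$ is the divided difference at $0$ and $a$ of the function $t\mapsto\Omega^{1-t}(w_t-w_{t-1})$. By Lemma \ref{potential}(a) and the bound on $\dot u_t$, the second line of \eqref{eq:Psi} is therefore bounded in absolute value by
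$$
Cn\,\Omega\,|L|\min\{|L|,1\}\int_0^1e^{-raL}\,dr \,.
$$
This is at most $Cn\,\Xi$. For $L\leq2$ that is clear. For $L>2$ it follows from
$$
L\int_0^1re^{-raL}\,dr\geq\int_{1/L}^1e^{-raL}\,dr
\quad\text{and}\quad
\int_0^{1/L}e^{-raL}\,dr=e^{a}\int_{1/L}^{2/L}e^{-raL}\,dr \,.
$$
Hence $\Psi\geq(C^{-1}n^2-Cn)\,\Xi\geq0$ for large $n$.
\end{proof}

\subsection{Large exponents}

When $a$ is comparable to $n$, the term with $X_a$ in \eqref{eq:sv} is no longer of lower order. We estimate it separately.

\begin{proposition}\label{large}
Let $100<a\leq\frac n8$ and let $\mu$ be a normalized minimizer for $m(a)$. Assume that $\dot\phi_\mu(a-1)\geq0$ and that $\dot\phi_\mu\geq2m(a)$ on $(a-1,a)$. Then $\mu=\sigma$.
\end{proposition}

\begin{proof}
We put $\tau:=\mu-\sigma$ and $v:=J_{-1}[\mu]$, so that $\int(\Omega-1)\,d\mu=\frac12(v-1)$.

\medskip

\emph{Step 1.} Consider the quadratic form
$$
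\mathcal R:=X_a+\dot J_a-\big(1-\tfrac1a\big)J_a \,.
$$
We claim that $\mathcal R[\tau]>0$ unless $\tau=0$. Let $A:=(a-1)\frac{d-2a}{n-2a}\,\omega$. By Lemma \ref{positivity},
$$
a^{-1}\mathcal R[\tau]\geq\int\Big(Ae^{-\eta}+\eta-1+\frac2a\Big)\,d\lambda\geq\Big(\log A+\frac2a\Big)\int d\lambda \,.
$$
We use $\log\omega\geq-\psi(a+1)\geq-\log a-\frac1{2a}$ and $d-2a\geq6a-1$, and obtain
$$
\log A+\frac2a\geq-\frac1{a-1}-\frac1{6a-1}+\frac3{2a}>0 \,.
$$
This proves the claim.

Next, $\mathcal R[\sigma]=\frac1a$. By parts (c) and (b) of Lemma \ref{potential},
$$
\Omega u_a+\dot u_a-\big(1-\tfrac1a\big)u_a\geq\tfrac1au_a\geq\tfrac1a-(\Omega-1) \,.
$$
Expanding $\mathcal R[\sigma+\tau]$, we therefore find $\mathcal R[\mu]\geq\mathcal R[\tau]+\frac1a-(v-1)$. On the other hand, $\mathcal R[\mu]\leq X_a[\mu]-1+\frac1a$ by \eqref{eq:normal}. Hence
\begin{equation}\label{eq:X}
X_a[\mu]-v\geq\mathcal R[\tau]-2(v-1) \,.
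\end{equation}

\medskip

\emph{Step 2.} Let $\zeta:=(1-J_{a-1}[\mu])/(a-1)$. We claim that
\begin{equation}\label{eq:zeta}
-2\,|m(a)|\,J_{a-1}[\mu]\leq\zeta\leq v-1 \,.
\end{equation}
Indeed, $J_{a-1}[\tau]\geq0$ by Lemma \ref{positivity}. So Lemma \ref{potential}(b) gives
$$
J_{a-1}[\mu]\geq2\int u_{a-1}\,d\mu-1\geq1-(a-1)(v-1) \,,
$$
which is the upper bound. Since $\phi_\mu(a)=0$, our assumption implies that
$$
\frac{\log J_{a-1}[\mu]}{a-1}=-\int_{a-1}^a\dot\phi_\mu\,dt\leq2\,|m(a)| \,.
$$
The lower bound now follows from $x-1\leq x\log x$.

\medskip

\emph{Step 3.} We insert \eqref{eq:ind} and \eqref{eq:X} into \eqref{eq:sv}. Using \eqref{eq:PHG}, we arrive at
$$
(P-2G)(v-1-\zeta)+(3d-4a-2G)\,\zeta+G\,\mathcal R[\tau]\leq-aH\,|m(a)|\,J_{a-1}[\mu] \,.
$$
As $d/a\geq8-\frac1a$, we have $P-2G=(\frac da-1)(\frac da-6)-\frac1a>0$. Also $0\leq3d-4a-2G\leq3d$. With \eqref{eq:zeta} we conclude that
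$$
G\,\mathcal R[\tau]\leq\big(6d-(d-a)(d-2a)\big)\,|m(a)|\,J_{a-1}[\mu]\leq0 \,.
$$
By Step 1, $\tau=0$.
\end{proof}

\subsection{Proof of Theorem \ref{main1} and Corollary \ref{ground}}

We first show that $m$ vanishes identically. For $a<1$ this follows from Lemma \ref{existence} and Proposition \ref{small}.

Suppose that $m(a)=0$ for all $a\leq k$ in its domain, where $k$ is an integer with $1\leq k<\frac n8$. Let $m_*$ be the infimum of $m$ over $(k,\min\{k+1,\frac n8\}]$. It is finite by Lemma \ref{existence}. If $m_*<0$, we choose $a$ in this interval with $m(a)\leq m_*/2$ and let $\mu$ be a normalized minimizer for $m(a)$. The function $\phi_\mu$ is real analytic below $a$. Thus $\dot\phi_\mu\geq0$ on $(-1,k]$, including the points $0$ and $1$, and $\dot\phi_\mu\geq m_*\geq2m(a)$ on $(-1,a)$. Proposition \ref{small} or Proposition \ref{large} now gives $\mu=\sigma$, so $m(a)=0$. This is a contradiction, and the induction is complete.

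Since $m\equiv0$, the assumptions of the two propositions hold for every normalized minimizer. Hence, for each $a$, the minimizers are exactly the uniform measures on spheres.

Now let $-2\leq p<q\leq\frac n4$. We may assume that $\mathcal C_q[\mu]>0$. Then $\mu$ is not a point mass and is $a$-admissible for every $a<\frac q2$. The function $\phi_\mu$ is continuous on $[\frac p2,\frac q2]$ and real analytic in the interior. If $\mu$ is uniform on a sphere, it is constant. Otherwise $\dot\phi_\mu>0$ in the interior, except possibly at $0$ and $1$. This proves \eqref{eq:main} and identifies the cases of equality.

To obtain \eqref{eq:cap}, apply \eqref{eq:main} to a measure $\mu$ on $K$ with $\mathcal C_q[\mu]=\Capa_q(K)$ and use $\mathcal C_p[\mu]\leq\Capa_p(K)$. If equality holds and $\Capa_q(K)>0$, then $\mu$ is uniform on a sphere in $K$ and $\mathcal C_p[\mu]=\Capa_p(K)$. Conversely, suppose that $K$ contains a sphere of radius $R$ with the same $p$-capacity as $K$. Then the right side of \eqref{eq:cap} equals $R$ and the left side is at least $R$. This completes the proof of Theorem \ref{main1}.

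\medskip

We turn to Corollary \ref{ground}. By the theorem quoted from \cite{CaCaPa}, $\mathcal E_{\alpha,\beta}$ has a minimizer and every minimizer $\mu$ has compact support. Its energy is finite. It is not a point mass, since for $\beta>0$ small spheres have negative energy. Therefore $\mathcal C_{-\beta}[\mu]>0$. Let $\mu'$ be the uniform measure on a sphere with $\mathcal C_{-\beta}[\mu']=\mathcal C_{-\beta}[\mu]$. The attractive part of the energy is a strictly increasing function of $\mathcal C_{-\alpha}$. So Theorem \ref{main1} gives $\mathcal E_{\alpha,\beta}[\mu]>\mathcal E_{\alpha,\beta}[\mu']$ unless $\mu$ is itself uniform on a sphere. Optimizing the radius finishes the proof. \qed


\section{Proof of Theorem \ref{main2}}

In this section $n\geq2$ is arbitrary and constants may depend on $n$ and $q$. Let $Y$ be a real spherical harmonic of odd degree $\ell$ with $\int Y^2\,d\sigma=1$. We put $\widetilde Y(x):=|x|\,Y(x/|x|)$ and
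$$
Z(\theta):=\nabla\widetilde Y(\theta)=Y(\theta)\,\theta+\nabla_{\Sph^{n-1}}Y(\theta) \,.
$$
The map $Z$ is even, and $\int|Z|^2\,d\sigma=1+\ell(\ell+n-2)$. For small $\epsilon>0$, the function $1+\epsilon Y$ is the support function of a smooth convex body $K_\epsilon$ of constant width $2$. Its boundary is parametrized by $\Theta_\epsilon(\theta):=\theta+\epsilon Z(\theta)$. We show that $K_\epsilon$ has the required properties if $\ell$ is large and $\epsilon$ is small.

\subsection{The $p$-capacity is unchanged}

Let $\alpha:=-p>2$. For $\theta,\theta'\in\Sph^{n-1}$ we write $S:=\frac14|\theta-\theta'|^2$, so that $1-S=\frac14|\theta+\theta'|^2$. With a constant $C_Y$ depending on $Y$,
\begin{equation}\label{eq:Z}
|Z(\theta)-Z(\theta')|^2+\big|(\theta-\theta')\cdot(Z(\theta)-Z(\theta'))\big|\leq C_Y\,S\,(1-S) \,.
\end{equation}
For $S\leq\frac12$ this holds because $Z$ is Lipschitz. For $S>\frac12$ we use in addition that $Z(\theta')=Z(\theta'')$ with $\theta'':=-\theta'$. By Euler's identity,
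$$
\theta\cdot\big(Z(\theta)-Z(\theta'')\big)=\widetilde Y(\theta)-\widetilde Y(\theta'')-(\theta-\theta'')\cdot\nabla\widetilde Y(\theta'') \,,
$$
which is of order $|\theta-\theta''|^2=4(1-S)$. The same holds with $\theta$ and $\theta''$ interchanged, and \eqref{eq:Z} follows.

For $\epsilon\leq1$ with $C_Y\epsilon\leq1-\frac2\alpha$ we deduce that
$$
|\Theta_\epsilon(\theta)-\Theta_\epsilon(\theta')|^2\leq4S\Big(1+\big(1-\tfrac2\alpha\big)(1-S)\Big)\leq4S^{2/\alpha} \,,
$$
where the last step uses the convexity of $S\mapsto S^{2/\alpha-1}$. In other words,
$$
|\Theta_\epsilon(\theta)-\Theta_\epsilon(\theta')|^\alpha\leq2^{\alpha-1}(1-\theta\cdot\theta') \,.
$$
The kernel $\theta\cdot\theta'$ is positive semidefinite, so $I_p[\mu]\leq2^{\alpha-1}$ for every probability measure on $\partial K_\epsilon$. Since $|x-y|^\alpha$ is convex in each variable, the same bound holds for measures on $K_\epsilon$. Two equal masses at $\Theta_\epsilon(\pm\theta)$ give equality. Thus $\Capa_p(K_\epsilon)=2^{1+1/p}=\Capa_p(B)$.

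\subsection{The $q$-capacity increases}

Let $k(z):=|z|^{-q}/q$, or $k(z):=-\log|z|$ if $q=0$. It suffices to find a probability measure on $K_\epsilon$ whose $k$-energy is smaller than that of $\sigma$. With $V_q=I_q[\sigma]$, the Funk--Hecke formula (see, e.g., \cite[Corollary 4.3]{FrLi}) shows that $k$ acts on spherical harmonics of degree $\ell\geq1$ as multiplication by
$$
k_\ell=\frac{V_q}2\,\frac{(1+\frac q2)_{\ell-1}}{(n-1-\frac q2)_\ell}\leq C\ell^{\,q-n+1} \,.
$$
As $q<n-3$, we have $\ell^2k_\ell\to0$.

For $\kappa>0$ and small $\epsilon$, let $\mu_\epsilon$ be the image under $\Theta_\epsilon$ of the probability measure $(1+\epsilon\kappa Y)\sigma$. Its $k$-energy is a smooth function of $\epsilon$, because $Z$ is Lipschitz. To expand it we use
$$
\nabla k(\theta-\theta')\cdot Z(\theta)=-\tfrac12|\theta-\theta'|^{-q}\,Y(\theta)+\nabla_{\Sph^{n-1}}k(\theta-\theta')\cdot\nabla_{\Sph^{n-1}}Y(\theta) \,,
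$$
where the spherical gradients act on $\theta$. The term of order $\epsilon$ vanishes since $\int Y\,d\sigma=0$. The coefficient of $\epsilon^2$ is
\begin{align*}
& \kappa^2k_\ell+\kappa\Big(-V_q+\big(2\ell(\ell+n-2)-q\big)k_\ell\Big) \\
& \qquad+\frac12\iint D^2k(\theta-\theta')\big[Z(\theta)-Z(\theta'),\,Z(\theta)-Z(\theta')\big]\,d\sigma(\theta)\,d\sigma(\theta') \,.
\end{align*}
We have $|D^2k(z)|\leq C|z|^{-q-2}$, and this is integrable over the sphere because $q<n-3$. The last term is therefore at most $C\int|Z|^2\,d\sigma\leq C_0\ell^2$, with $C_0$ independent of $\ell$.

We choose $\kappa=2C_0\ell^2/V_q$. Then the coefficient of $\epsilon^2$ is at most $-C_0\ell^2+o(\ell^2)$, which is negative for large odd $\ell$. Fixing such an $\ell$, we obtain
$$
\Capa_q(K_\epsilon)\geq\mathcal C_q[\mu_\epsilon]>\mathcal C_q[\sigma]=\Capa_q(B)
$$
for all small $\epsilon>0$. This proves Theorem \ref{main2}. \qed


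\begin{thebibliography}{17}

\bibitem{BaCaLaRa} D.~Balagu\'e, J.~A.~Carrillo, T.~Laurent, G.~Raoul, \textit{Nonlocal interactions by repulsive--attractive potentials: radial ins/stability}. Phys. D \textbf{260} (2013), 5--25.

\bibitem{BuChHe} A.~Burchard, R.~Choksi, E.~Hess-Childs, \textit{On the strong attraction limit for a class of nonlocal interaction energies}. Nonlinear Anal. \textbf{198} (2020), 111844.

\bibitem{CaCaPa} J.~A.~Ca\~nizo, J.~A.~Carrillo, F.~S.~Patacchini, \textit{Existence of compactly supported global minimisers for the interaction energy}. Arch. Ration. Mech. Anal. \textbf{217} (2015), 1197--1217.

\bibitem{ClLa1} C.~Clark, R.~S.~Laugesen, \textit{Riesz capacity: monotonicity, continuity, diameter and volume}. arXiv:2406.10781.

\bibitem{ClLa2} C.~Clark, R.~S.~Laugesen, \textit{Maximizing Riesz capacity ratios: conjectures and theorems}. arXiv:2410.14809.

\bibitem{DaLiMc} C.~Davies, T.~Lim, R.~J.~McCann, \textit{Classifying minimum energy states for interacting particles: spherical shells}. SIAM J. Appl. Math. \textbf{82} (2022), 1520--1536.

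\bibitem{De} Z.~Deng, \textit{A proof of a P\'olya--Szeg\H{o} conjecture: a PDE approach to capacity inequalities}. Preprint (2026), arXiv:2611.26633.

\bibitem{Fa} Q.~Fan, \textit{Riesz capacity ratios with negative exponents}. Preprint (2026), arXiv:2609.11186.

\bibitem{FrKoTa} R.~L.~Frank, T.~K\"onig, H.~Tang, \textit{Reverse conformally invariant Sobolev inequalities on the sphere}. J. Funct. Anal. \textbf{282} (2022), 109339.

\bibitem{FrLi} R.~L.~Frank, E.~H.~Lieb, \textit{A new, rearrangement-free proof of the sharp Hardy--Littlewood--Sobolev inequality}. Oper. Theory Adv. Appl. \textbf{219}, 55--67, Birkh\"auser, Basel, 2012.

\bibitem{FrMa} R.~L.~Frank, R.~W.~Matzke, \textit{Minimizers for an aggregation model with attractive--repulsive interaction}. Arch. Ration. Mech. Anal. \textbf{249} (2025).

\bibitem{He} J.~Hersch, \textit{Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes}. C. R. Acad. Sci. Paris S\'er. A-B \textbf{270} (1970), A1645--A1648.

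\bibitem{Lo} O.~Lopes, \textit{Uniqueness and radial symmetry of minimizers for a nonlocal variational problem}. Commun. Pure Appl. Anal. \textbf{18} (2019), 2265--2282.

\bibitem{PoSz} G.~P\'olya, G.~Szeg\H{o}, \textit{Inequalities for the capacity of a condenser}. Amer. J. Math. \textbf{67} (1945), 1--32.

\bibitem{Sh} R.~Shu, \textit{Extended convexity and uniqueness of minimizers for interaction energies}. Preprint (2025).

\bibitem{Wa} T.~Watanabe, \textit{The isoperimetric inequality for isotropic unimodal L\'evy processes}. Z. Wahrsch. Verw. Gebiete \textbf{63} (1983), 487--499.

\end{thebibliography}

\end{document}
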